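\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\st}{\mathrm{st}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the anisotropy theorem]{A short proof of the anisotropy theorem for homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simplicial $(d-1)$-sphere is generically anisotropic if, in the generic Artinian reduction of its face ring, no nonzero form of degree at most $d/2$ has square zero. Papadakis and Petrotou proved that this always holds in characteristic $2$, and Fan gave a second proof for PL-spheres. We prove the theorem for all homology spheres in a few lines: we multiply a relation $u^2=0$ by one explicit polynomial and take the square roots of the square terms. The proof uses no degree map, no differential operators and no induction. We also give a short proof of Fan's theorem that $2$-spheres are generically anisotropic over every field.
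\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the operation of squaring in the face ring of a sphere. Its interest comes from the enumeration of faces. Stanley \cite{S80} obtained the necessity of McMullen's conditions on the face numbers of simplicial polytopes from a hard Lefschetz theorem, and the $g$-conjecture asked whether the same conditions hold for spheres.

The first proof of the conjecture was announced by Adiprasito \cite{A18}. Papadakis and Petrotou \cite{PP20} then derived it from their theorem that spheres are generically anisotropic in characteristic $2$, which was extended to pseudomanifolds and cycles in \cite{APP21}. Fan \cite{Fan21} reproved that theorem for PL-spheres by following anisotropy through bistellar moves, with the help of Lee's formula and a differential operator. He also proved that $2$-spheres are generically anisotropic over all fields.

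Several other proofs in characteristic $2$ are now known. Those of \cite{KX23,KLS} rest on identities for the derivatives of the degree map, which identifies the top component of the Artinian reduction with the ground field. More recent ones rest on the Parseval--Rayleigh identity for this map \cite{APP25}; see Katz's exposition \cite{Katz}. That identity has been explained by the Frobenius action on free resolutions \cite{AKOPP,Poc26} and by intersection theory \cite{AH26}. In each of these proofs one first constructs the degree map and then establishes an identity for it.

Two works are particularly close to ours. The first is \cite{AKOPP}, which obtains anisotropy from $F$-purity by way of the Parseval--Rayleigh identity. The product $\theta_1\cdots\theta_d$ of the parameters, which we also use, is a factor in that identity. The second, and the closest in method, is the paper of Hibi and Miyashita \cite{HM26} on Ehrhart rings. Their key lemma combines a Frobenius splitting in characteristic $2$ with partial derivatives in the coefficients of the generic forms, and they consider the splitting of face rings as well. The splitting itself goes back to Hochster and Roberts \cite{HR76}.

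Thus neither the theorems below nor the idea of using a splitting is new. Our simplification is to treat the coefficients of the parameters as polynomial variables, on the same footing as the vertex variables, and to split in all of them at once. A certain monomial multiple of $\theta_1\cdots\theta_d$ then has exactly one square term. One application of the splitting finishes the proof, and neither the degree map nor any derivative is needed. The only fact about spheres that we use is Poincar\'e duality.

Section \ref{sec:prelim} fixes notation and states the main theorem (Theorem \ref{thm:main}). Section \ref{sec:proof} contains its whole proof. Section \ref{sec:links} is not needed for the main theorem. There we use restriction to vertex links to recover Fan's results in arbitrary characteristic and the Lefschetz property in characteristic $2$ (Corollary \ref{cor:all}).

\section{Preliminaries}\label{sec:prelim}

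\subsection{Homology spheres}
Let $\Delta$ be a simplicial complex of dimension $d-1$ with vertex set $[m]=\{1,\dots,m\}$. We write $\lk_\sigma\Delta$ and $\st_\sigma\Delta$ for the link and the closed star of a face $\sigma$. Given a field $\F$, we call $\Delta$ an \emph{$\F$-homology sphere} if, for every face $\sigma$ including $\emptyset$, the link $\lk_\sigma\Delta$ has the $\F$-homology of a sphere of dimension $d-1-|\sigma|$. This condition depends only on the characteristic of $\F$, and it passes to links. Every triangulated sphere, in particular every PL-sphere, satisfies it over every field.

\subsection{Face rings and duality}
Put $\xx_\sigma=\prod_{j\in\sigma}x_j$. The \emph{face ring} of $\Delta$ over a field $\kk$ is
\[
\kk[\Delta]=\kk[x_1,\dots,x_m]/I_\Delta,\qquad I_\Delta=(\xx_\sigma:\sigma\notin\Delta),
\]
graded by $\deg x_j=1$. A sequence $\Theta=(\theta_1,\dots,\theta_d)$ of linear forms is a \emph{linear system of parameters} (l.s.o.p.) if $\kk[\Delta]/(\Theta)$ is finite-dimensional, and this quotient is then an \emph{Artinian reduction}. It suffices that all $d\times d$ minors of the coefficient matrix of $\Theta$ be nonzero \cite[Section III.2]{S96}.

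We use the classical Gorenstein property of spheres in the following form.

\begin{thm}[Poincar\'e duality, see {\cite[Section II.5]{S96}}]\label{thm:PD}
Let $\Delta$ be a $\kk$-homology $(d-1)$-sphere and let $A$ be an Artinian reduction of $\kk[\Delta]$. Then $A_d$ is one-dimensional, and the product $A_k\times A_{d-k}\to A_d$ is a perfect pairing for $0\le k\le d$.
\end{thm}

In particular, for each nonzero $u\in A_k$ with $k\le d$ there is a monomial $w$ of degree $d-k$ with $wu\neq0$.

\subsection{Anisotropy and the Lefschetz property}
Fix a field $\F$ and indeterminates $a_{ij}$, where $1\le i\le d$ and $1\le j\le m$. From now on
\[
\kk=\F(a_{ij}),\qquad \theta_i=\sum_{j=1}^m a_{ij}x_j,\qquad \kk(\Delta)=\kk[\Delta]/(\theta_1,\dots,\theta_d).
\]
We call $\kk(\Delta)$ the \emph{generic Artinian reduction}.

\begin{Def}
Let $\Delta$ be a homology $(d-1)$-sphere. An Artinian reduction $A$ of its face ring is \emph{anisotropic} if $u^2\ne0$ whenever $0\neq u\in A_k$ and $k\le d/2$. If $\kk(\Delta)$ is anisotropic, then $\Delta$ is \emph{generically anisotropic over $\F$}.

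We say that $\Delta$ has the \emph{Lefschetz property} over a field $K$ if there are an Artinian reduction $A$ of $K[\Delta]$ and a linear form $\omega$ such that $\cdot\,\omega^{d-2k}:A_k\to A_{d-k}$ is bijective for all $k\le d/2$.
\end{Def}

The Lefschetz property implies that every map $\cdot\,\omega^i:A_j\to A_{j+i}$ is injective or surjective. Here is the main theorem; \cite[Section 4]{Fan21} proves its PL case.

\begin{thm}[Papadakis--Petrotou \cite{PP20}]\label{thm:main}
Let $\F$ be any field of characteristic $2$. Then every $\F$-homology sphere is generically anisotropic over $\F$.
\end{thm}

\section{A proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section $\F$ has characteristic $2$. Extending $\F$ to its algebraic closure embeds $\kk(\Delta)$ in the new generic Artinian reduction, so we may assume that every element of $\F$ has a square root.

Let $P=\F[a_{ij},x_j]$ be the polynomial ring in \emph{both} sets of variables, and let $I\subset P$ be the ideal generated by the $\xx_\sigma$ with $\sigma\notin\Delta$. For $f\in P$, let $\rho(f)$ be obtained by discarding the terms of $f$ that are not squares and taking the square roots of the others. That is,
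\[
\rho\Big(\sum_\mu c_\mu\,\mu\Big)=\sum_\nu\sqrt{c_{\nu^2}}\;\nu,
\]
where $\mu$ and $\nu$ run over the monomials of $P$. This is the standard Frobenius splitting of a polynomial ring.

\begin{lem}\label{lem:root}
The map $\rho$ is additive, $\rho(f^2g)=f\rho(g)$ for all $f,g\in P$, and $\rho(I)\subset I$.
\end{lem}

\begin{proof}
Squares and square roots are additive in characteristic $2$. This gives the first claim and reduces the second to single terms $f\neq0$ and $g$. There it holds because $f^2g$ is a square exactly when $g$ is. The third claim holds because a squarefree monomial that divides $\nu^2$ divides $\nu$.
\end{proof}

\begin{prop}\label{prop:key}
Let $\Delta$ be any simplicial complex of dimension $d-1$. If $u\in\kk(\Delta)$ satisfies $u^2=0$, then $wu=0$ for every monomial $w$ in $x_1,\dots,x_m$ of degree at least $d/2$.
\end{prop}

\begin{proof}
Since $\deg w^2\geq d$, we can write $w^2=y\,x_{j_1}\cdots x_{j_d}$, where $y$ is a monomial and the indices need not be distinct. Put
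\[
a=a_{1j_1}\cdots a_{dj_d},\qquad
h=a\,y\,\theta_1\cdots\theta_d=\sum_{l_1,\dots,l_d\in[m]}y\prod_{i=1}^d a_{ij_i}a_{il_i}x_{l_i}.
\]
If $l_i\ne j_i$ for some $i$, the corresponding term contains $a_{ij_i}$ to the first power, so it is not a square. The one remaining term is $(aw)^2$. Hence
\begin{equation}\label{eq:h}
\rho(h)=aw.
\end{equation}

After multiplying $u$ by a nonzero element of $\kk$ to clear denominators, we may represent it by an element of $P$ and write the hypothesis as
\[
u^2\equiv\theta_1g_1+\dots+\theta_dg_d\pmod I,\qquad g_i\in P.
\]
Multiply by $h$. Each $\theta_i$ divides $h$, so
\[
u^2h\equiv\theta_1^2h_1+\dots+\theta_d^2h_d\pmod I,\qquad h_i=g_ih/\theta_i\in P.
\]
Now apply $\rho$. By Lemma \ref{lem:root} and \eqref{eq:h},
\[
u\,aw\equiv\theta_1\rho(h_1)+\dots+\theta_d\rho(h_d)\pmod I.
\]
As $a$ is a nonzero element of $\kk$, this says that $wu=0$ in $\kk(\Delta)$.
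\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0\ne u\in\kk(\Delta)_k$ with $k\le d/2$. By Theorem \ref{thm:PD}, $wu\ne0$ for some monomial $w$ of degree $d-k\ge d/2$. So $u^2\neq0$ by Proposition \ref{prop:key}.
\end{proof}

\section{Anisotropy and the Lefschetz property from vertex links}\label{sec:links}

We now allow $\F$ to have any characteristic. The following is a local form of \cite[Theorem 5.1]{Fan21}, and its proof needs no bistellar moves.

\begin{thm}\label{thm:links}
Let $\Delta$ be an $\F$-homology $(d-1)$-sphere, $d\ge2$, all of whose vertex links are generically anisotropic over $\F$.
\begin{enumerate}[\rm(a)]
\item If $d$ is odd, then $\Delta$ is generically anisotropic over $\F$.
\item If $\Delta$ is generically anisotropic over $\F$, then it has the Lefschetz property over every infinite field of the same characteristic as $\F$.
\end{enumerate}
\end{thm}

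\begin{cor}\label{cor:all}\leavevmode
\begin{enumerate}[\rm(a)]
\item {\rm(Fan \cite{Fan21})} Let $n\geq1$. If all PL $(2n-1)$-spheres are generically anisotropic over $\F$, then so are all PL $2n$-spheres, and the latter have the Lefschetz property over all infinite fields of that characteristic.
\item {\rm(Fan \cite{Fan21})} Simplicial $2$-spheres are generically anisotropic over all fields and have the Lefschetz property over all infinite fields.
\item {\rm(\cite{A18,PP20})} If $K$ is an infinite field of characteristic $2$, then every $K$-homology sphere has the Lefschetz property over $K$.
\end{enumerate}
\end{cor}

We prove three lemmas first. The first is the familiar comparison of leading terms from the theory of quadratic forms; a one-variable version is used in \cite[Section 5]{Fan21}.

\begin{lem}\label{lem:lead}
Let $A$ be a commutative algebra over a field $K$ and let $V\subset A$ be a subspace. Let $z_0,\dots,z_r\in A$ be such that, for each $j$ and each $u\in V$, the equation $z_ju^2=0$ implies $z_ju=0$. Let $b_1,\dots,b_r$ be indeterminates and put $b_0=1$. If $u\in V\otimes_K K(b_1,\dots,b_r)$ satisfies $\sum_j b_jz_ju^2=0$, then $z_ju=0$ for all $j$.
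\end{lem}

\begin{proof}
Clear denominators and write $u=\sum_\mu \mu\,u_\mu$, where $u_\mu\in V$ and $\mu$ runs over the monomials in the $b_j$, ordered lexicographically. For each $j$ with $z_ju\ne0$, let $\mu_j$ be the largest monomial with $z_ju_{\mu_j}\ne0$. All higher terms of $u$ are killed by $z_j$, and $z_ju_{\mu_j}^2\neq 0$ by hypothesis. So $b_jz_ju^2$ has leading monomial $b_j\mu_j^2$. These monomials are pairwise distinct, as the parities of their exponents show. If there were any, the largest could not cancel in the sum.
\end{proof}

The case $z_0=1$, $z_1=\dots=z_r=0$ shows that \emph{an anisotropic Artinian reduction stays anisotropic when indeterminates are adjoined to the field.}

The second lemma rests on the well-known description of the restriction to a star; compare \cite[Lemma 2.6]{AH26}.

\begin{lem}\label{lem:star}
Let $\Delta$ be an $\F$-homology $(d-1)$-sphere, $d\geq2$, and let $v$ be a vertex whose link $L$ is generically anisotropic over $\F$. If $u\in\kk(\Delta)_k$ with $2k<d$ and $x_vu^2=0$, then $x_vu=0$.
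\end{lem}

\begin{proof}
For $i<d$ put $\theta_i'=\theta_i-(a_{iv}/a_{dv})\theta_d=\sum_{j\ne v}a'_{ij}x_j$. The $a'_{ij}$, together with the entries in row $d$ or column $v$ of $(a_{ij})$, are $dm$ generators of $\kk$ over $\F$. So they are algebraically independent. Hence
\[
B=\kk[L]/(\theta_1',\dots,\theta_{d-1}'),
\]
where $x_j=0$ for $j$ outside $L$, arises from the generic Artinian reduction of $L$ by adjoining indeterminates. Thus $B$ is anisotropic.

We have $\kk[\st_v\Delta]=\kk[L][x_v]$, and the relation $\theta_d=0$ eliminates $x_v$. So restriction to the star gives a surjection $\pi:\kk(\Delta)\to B$. Its kernel is generated by the $\xx_\sigma$ with $\sigma\cup\{v\}\notin\Delta$, and is therefore killed by $x_v$. Consequently $\pi(f)\mapsto x_vf$ is a well-defined map $B\to\kk(\Delta)$.

We claim that this map is injective. Since $m>d$ and any $d$ columns of $(a_{ij})$ are independent, $x_v$ is not a linear combination of the $\theta_i$. By Theorem \ref{thm:PD} for $\Delta$, the map is then nonzero on the line $B_{d-1}$. Its kernel is a homogeneous ideal, and by Theorem \ref{thm:PD} for $L$ every nonzero homogeneous ideal of $B$ contains that line. This proves the claim.

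Now $x_vu^2=0$ gives $\pi(u)^2=0$. Since $k\le(d-1)/2$, we get $\pi(u)=0$, and so $x_vu=0$.
\end{proof}

The third lemma is due to Papadakis and Petrotou \cite{PP20}.

\begin{lem}\label{lem:polygon}
Every polygon is generically anisotropic over every field.
\end{lem}

\begin{proof}
Number the vertices cyclically modulo $m$. After rescaling the $x_j$ we have $\theta_1=\sum x_j$ and $\theta_2=\sum t_jx_j$, with $t_j=a_{2j}/a_{1j}$. Put $s_j=t_{j+1}-t_j$. The relation $x_j(\theta_2-t_j\theta_1)=0$ shows that $e=s_jx_jx_{j+1}$ does not depend on $j$. The relation $x_j\theta_1=0$ then gives $x_j^2=-(s_{j-1}^{-1}+s_j^{-1})e$. So $e$ spans $\kk(\Delta)_2$, and $e\ne0$.

Let $u=\sum c_jx_j$. Subtracting a combination of $\theta_1$ and $\theta_2$, we may assume $c_1=c_m=0$. Then
\[
u^2=-e\sum_{j=1}^{m}\frac{(c_{j+1}-c_j)^2}{s_j}=-e\sum_{j=1}^{m-1}s_jf_j^2,\qquad f_j=\frac{c_{j+1}-c_j}{s_j}.
\]
The elements $s_1,\dots,s_{m-1},t_1,a_{11},\dots,a_{1m}$ are algebraically independent generators of $\kk$. After scaling $u$, the $f_j$ are polynomials in them. The nonzero summands $s_jf_j^2$ have distinct leading monomials, again by parity. So $u^2=0$ forces all $f_j$ to vanish, and then $u=0$.
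\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}]
(a) Let $0\ne u\in\kk(\Delta)_k$ with $k\le d/2$. As $d$ is odd, $2k<d$. By Theorem \ref{thm:PD}, $x_vu\ne0$ for some vertex $v$. By Lemma \ref{lem:star}, $x_vu^2\ne0$, so $u^2\neq0$.

(b) Let $A=\kk(\Delta)\otimes_\kk\kk(b_1,\dots,b_m)$, which is anisotropic, and let $\omega=\sum b_jx_j$. Suppose that $u\in A_k$, $2k<d$ and $\omega u^2=0$. Lemma \ref{lem:star} allows us to apply Lemma \ref{lem:lead} with $z_0=0$ and $z_j=x_j$. It gives $x_ju=0$ for all $j$, so $u=0$ by Theorem \ref{thm:PD}. Thus
\begin{equation}\label{eq:omega}
\omega u^2\ne0\qquad\text{for } 0\ne u\in A_k,\ 2k<d.
\end{equation}
In particular, multiplication by $\omega$ is injective in these degrees.

Put $n=\lfloor d/2\rfloor$ and let $0\ne u\in A_k$ with $k\le n$. Then $\omega^{n-k}u\neq0$, and hence
\[
\omega^{d-2k}u^2=\omega^{d-2n}(\omega^{n-k}u)^2\ne0,
\]
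by anisotropy if $d$ is even and by \eqref{eq:omega} if $d$ is odd. So $\cdot\,\omega^{d-2k}:A_k\to A_{d-k}$ is injective, and it is bijective by Theorem \ref{thm:PD}.

It remains to specialize. Surjectivity of this map means that the ideal $I_\Delta+(\theta_1,\dots,\theta_d,\omega^{d-2k})$ contains all forms of degree $d-k$. This is witnessed by a nonzero minor of a matrix whose entries are polynomials in the $a_{ij}$ and $b_j$ over the prime field. Multiply these minors, one for each $k$, by all $d\times d$ minors of $(a_{ij})$. Over an infinite field of the same characteristic, the product is nonzero at some point. At that point $\Theta$ is an l.s.o.p. and all the maps are surjective, hence bijective by Theorem \ref{thm:PD}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
The vertex links of a PL $2n$-sphere are PL $(2n-1)$-spheres, so (a) follows from Theorem \ref{thm:links}. The vertex links of a $2$-sphere are polygons, so (b) follows from Theorem \ref{thm:links} and Lemma \ref{lem:polygon}. Part (c) is trivial in dimension $0$. In positive dimension, Theorem \ref{thm:main} applies to the sphere and to its vertex links, and we conclude by Theorem \ref{thm:links}(b).
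\end{proof}

\end{document}
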